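\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\vp}{\varphi}
\newcommand{\De}{\Delta}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\tM}{\tilde{M}}
\newcommand{\tD}{\tilde{\Delta}}
\newcommand{\tpsi}{\tilde{\psi}}
\newcommand{\tp}{\boxtimes}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

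\title[Matrix coefficients and unimodular extensions]{Modular automorphisms of matrix coefficients and unimodular extensions of locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the modular automorphism group on the matrix coefficients of any unitary corepresentation of any locally compact quantum group, and we determine the exact range of the formula that Caspers and Koelink found for unimodular quantum groups of type I. The modular group acts on the coefficients of a corepresentation through two positive operators if and only if the corepresentation extends to a unimodular quantum group. Such operators exist for all corepresentations, compatibly with intertwiners and tensor products, if and only if the quantum group is a quotient of a unimodular one. Examples of type I show that the condition on tensor products cannot be dropped.
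\end{abstract}

\maketitle

\section{Introduction}\label{SectIntro}

For a compact quantum group, Woronowicz \cite{Wor} showed that the modular automorphism group of the Haar state acts on the matrix coefficients of a corepresentation by means of a positive matrix. For locally compact quantum groups in the sense of Kustermans and Vaes \cite{KV}, \cite{KVII}, a substitute for these matrices comes from the Plancherel theorem of Desmedt \cite{Des}. If the dual von Neumann algebra is of type I and the universal dual C$^*$-algebra is separable, this theorem provides a Plancherel measure $\mu$ and two fields $(D_U)_U$, $(E_U)_U$ of Duflo-Moore operators. Write $U_{\xi,\eta}=(\iota\ot\om_{\xi,\eta})(U)$. Caspers and Koelink \cite[Theorem 4.8]{CK} proved that if the quantum group is also unimodular, then
\begin{equation}\label{EqnCK}
\sigma^\vp_t\Big(\int U_{\xi_U,\eta_U}\,d\mu(U)\Big)=\int U_{D_U^{2it}\xi_U,\,E_U^{2it}\eta_U}\,d\mu(U).
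\end{equation}
Without unimodularity the right hand side acquires a factor $\nu^{it^2/2}\delta^{it}$, where $\delta$ is the modular element and $\nu$ the scaling constant. This is stated by Caspers \cite[Remark 2.2.11]{Cas} and is used by Krajczok \cite{KraI} in his study of the modular theory of type I quantum groups. All these results concern the decomposition of the regular corepresentation, and they hold up to a Plancherel null set.

\vspace{0.3cm}

Here we consider arbitrary quantum groups and arbitrary unitary corepresentations $U$. Each $U$ carries a canonical positive operator $\rho_U$, and
\begin{equation}\label{EqnIntroGeneral}
\sigma^\vp_t(U_{\xi,\eta})=\delta^{-it/2}\,U_{\rho_U^{it}\xi,\,\rho_U^{-it}\eta}\,\delta^{it/2},
\end{equation}
see Theorem \ref{ThmGeneral}. The proof is short. Formula \eqref{EqnIntroGeneral} is a companion of Radford's $S^4$ formula \cite{VD}, and the argument is close to the treatment of the universal modular groups by Kustermans \cite{Kus}. For unimodular quantum groups, related arguments appear in work of Kalantar and Neufang \cite[\S 5]{KN} and of Das, Daws and Salmi \cite[Theorem 4.3]{DDS}.

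Our main results say exactly when the modular element can be removed from \eqref{EqnIntroGeneral}. Call $U$ \emph{covariant} if there are strictly positive operators $A$, $B$ on its Hilbert space such that
\begin{equation}\label{EqnCov}
\sigma^\vp_t(U_{\xi,\eta})=U_{A^{it}\xi,\,B^{it}\eta}\qquad\text{for all }\xi,\eta\text{ and }t.
\end{equation}
Unimodularity implies that every $U$ is covariant. It is not necessary, as classical groups show. Nevertheless, we prove that every instance of \eqref{EqnCov} comes from unimodularity. By Theorem \ref{ThmSingle}, each locally compact quantum group is a closed quantum subgroup of a unimodular one, in such a way that the covariant corepresentations are precisely those that extend. By Theorem \ref{ThmMonoidal}, one can choose $A$ and $B$ for all $U$, compatibly with intertwiners and tensor products, if and only if the quantum group is a quotient of a unimodular one. The main step is the construction of the unimodular quantum group and its Haar weight. It is an analytic case of the biproduct of Radford \cite{Rad} and Majid \cite{Maj}, and it generalises the classical unimodular group $\R\rtimes G$ attached to a locally compact group $G$.

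For discrete quantum groups a stronger converse is available. Krajczok \cite{KraII} recently proved a conjecture from \cite{KS}: a second countable compact quantum group with inner scaling automorphisms is of Kac type. Hence a formula of the shape \eqref{EqnCK} forces such a discrete quantum group to be unimodular. One might expect that in general it forces the quantum group to be a quotient of a unimodular one. Theorem \ref{ThmExamples} shows that this is false, even if all corepresentations are covariant and the quantum group is of type I or has a compact open subgroup. It also shows that covariance almost everywhere does not imply covariance everywhere.

\vspace{0.3cm}

Section \ref{SectConv} collects the facts that we use. Section \ref{SectModular} contains the proof of \eqref{EqnIntroGeneral}, the comparison with the Duflo-Moore operators and some criteria for covariance. The two main theorems are proved in Section \ref{SectExt}, and the examples are given in Section \ref{SectEx}. The invariance of the weight constructed in Section \ref{SectExt} is verified in Appendix \ref{AppA}.

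\section{Conventions and notation}\label{SectConv}

We refer to \cite{Tak} for weights and crossed products. For a normal weight $\vp$ we put $\cN_\vp=\{x\mid\vp(x^*x)<\infty\}$ and $\mathcal{M}_\vp={\rm span}\,\cN_\vp^*\cN_\vp$. The GNS-map of $\vp$ is $\sigma$-strong$^*$-norm closed. Strictly positive operators are self-adjoint and injective, and may be unbounded. Sums and products of strongly commuting operators are understood to be closed. Inner products are linear in the first variable and $\om_{\xi,\eta}=\langle\,\cdot\,\xi,\eta\rangle$. No separability is assumed unless it is stated.

Throughout, $(M,\De)$ is a locally compact quantum group with left and right Haar weights $\vp$ and $\psi$, normalised as in \cite{KVII}. The following facts are taken from \cite{KV}, \cite{KVII}. The invariance identities for $\vp$ and $\psi$ hold on all of $M^+$. If $\De(x)=1\ot x$ or $\De(x)=x\ot1$, then $x$ is a scalar. The modular groups $\sigma^\vp$, $\sigma^\psi$ and the scaling group $\tau$ commute, and
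\begin{equation}\label{EqnComm}
\begin{gathered}
\De\sigma^\vp_t=(\tau_t\ot\sigma^\vp_t)\De,\qquad \De\sigma^\psi_t=(\sigma^\psi_t\ot\tau_{-t})\De,\\
\De\tau_t=(\tau_t\ot\tau_t)\De=(\sigma^\vp_t\ot\sigma^\psi_{-t})\De.
\end{gathered}
\end{equation}
The first of these relations determines $\tau$. We have $\vp\tau_t=\nu^{-t}\vp$, $\psi\tau_t=\nu^{-t}\psi$ and
\begin{equation}\label{EqnDelta}
[D\psi:D\vp]_t=\nu^{it^2/2}\delta^{it},\quad \sigma^\vp_t(\delta^{is})=\nu^{ist}\delta^{is},\quad \De(\delta^{it})=\delta^{it}\ot\delta^{it}.
\end{equation}
In particular $\sigma_t^\psi=\Ad(\delta^{it})\sigma_t^\vp$. The quantum group is unimodular if $\vp$ is right invariant. In that case $\delta=1$ and $\nu=1$.

Objects belonging to the dual carry a hat, and $\hat\nu=\nu^{-1}$. The multiplicative unitary $W\in M\ot\hat M$ satisfies $W_{12}W_{13}W_{23}=W_{23}W_{12}$ and $\hat\De(y)=\Sigma W(y\ot1)W^*\Sigma$, where $\Sigma$ is the flip. Its two legs generate $M$ and $\hat M$. There is a strictly positive operator $P$ with $\hat\tau_t=\Ad P^{it}$, and
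\begin{equation}\label{EqnW}
\begin{gathered}
(\tau_t\ot\hat\tau_t)(W)=W,\qquad (\tau_t\ot\sigma^{\hat\vp}_t)(W)=(\delta^{-it}\ot1)W,\\
(\sigma^\vp_t\ot\hat\tau_t)(W)=W(1\ot\hat\delta^{it}).
\end{gathered}
\end{equation}

A corepresentation is a unitary $U\in M\ot B(H_U)$ with $(\De\ot\iota)(U)=U_{13}U_{23}$. For operators $v,w$ on $H_U$ we abbreviate $(1\ot v)U(1\ot w)$ to $vUw$. The slices $(\om\ot\iota)(U)$, $\om\in M_*$, are norm dense in a non-degenerate C$^*$-algebra \cite{Kus}. We denote its weak closure by $\hat M_U$. The tensor product of corepresentations is $U\tp V=U_{12}V_{13}$. By the absorption principle, $U\tp W$ and $W\tp U$ are equivalent to multiples of $W$.

Let $(\tM,\tD)$ be a second locally compact quantum group. We call $(M,\De)$ a \emph{quotient} of $(\tM,\tD)$ if $M$ is a unital von Neumann subalgebra of $\tM$ and $\tD|_M=\De$. A \emph{morphism} from $(M,\De)$ to $(\tM,\tD)$ is an injective normal unital $*$-homomorphism $\alpha:\tM\to\tM\ot M$ with
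\[
(\tD\ot\iota)\alpha=(\iota\ot\alpha)\tD,\qquad(\alpha\ot\iota)\alpha=(\iota\ot\De)\alpha.
\]
Each corepresentation $\tilde U$ of $(\tM,\tD)$ then has a \emph{restriction} $U$, determined by $(\alpha\ot\iota)(\tilde U)=\tilde U_{13}U_{23}$. Morphisms can be composed, and restriction respects composition, intertwiners and tensor products. Scaling groups are intertwined:
\begin{equation}\label{EqnTauMor}
\tilde\tau_t|_M=\tau_t\ \text{ for a quotient},\qquad \alpha\tilde\tau_t=(\tilde\tau_t\ot\tau_t)\alpha\ \text{ for a morphism}.
\end{equation}
For these facts see \cite[\S 12]{Kus} and \cite{MRW}. A morphism makes $(M,\De)$ a \emph{closed quantum subgroup}, in the sense of Vaes, if the restriction of $\tilde W$ is quasi-equivalent to $W$; see \cite{DKSS}. A quotient is a \emph{retract} if there is a morphism $\alpha$ with $\alpha|_M=\De$; compare \cite{KaS}. This means that each corepresentation of $(M,\De)$, regarded as one of $(\tM,\tD)$, restricts to itself. So a retract of a retract is a retract.

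\section{Modular automorphisms of matrix coefficients}\label{SectModular}

We prove \eqref{EqnIntroGeneral} by splitting the modular group into a left and a right translation. No direct integrals are needed for this.

A \emph{translation flow} is a pair $(l,r)$ of $\sigma$-weakly continuous one-parameter groups of automorphisms of $M$ such that
\begin{equation}\label{EqnFlow}
\De l_t=(l_t\ot\iota)\De,\qquad\De r_t=(\iota\ot r_t)\De,\qquad(r_t\ot\iota)\De=(\iota\ot l_t)\De.
\end{equation}
A \emph{multiplicative family} assigns to each corepresentation $U$ a strictly positive operator $K_U$ on $H_U$, in such a way that $TK_U^{it}=K_V^{it}T$ for each intertwiner $T$ from $U$ to $V$, and $K_{U\tp V}=K_U\ot K_V$.

\begin{Lemma}\label{LemFlow}
For each translation flow $(l,r)$ there is a unique multiplicative family $(K_U)_U$ such that
\[
(l_t\ot\iota)(U)=K_U^{it}\,U,\qquad(r_t\ot\iota)(U)=U\,K_U^{it}.
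\]
\end{Lemma}
\begin{proof}
Put $X_t=U^*(r_t\ot\iota)(U)$. The second relation in \eqref{EqnFlow} gives $(\De\ot\iota)(X_t)=(X_t)_{23}$. Hence $X_t=1\ot k_t$ for a unitary $k_t$. The $k_t$ form a weakly continuous group, so $k_t=K_U^{it}$ by Stone's theorem. The third relation in \eqref{EqnFlow}, applied to $U$, reads $U_{13}(k_t)_3U_{23}=U_{13}\big((l_t\ot\iota)(U)\big)_{23}$. This is the formula for $l_t$. Multiplicativity follows by applying $r_t$ to the identity $TU=VT$ and to $U_{12}V_{13}$.
\end{proof}

By \eqref{EqnComm}, the automorphisms
\[
l^0_t=\sigma^\psi_{t/2}\,\tau_{t/2},\qquad r^0_t=\sigma^\vp_{t/2}\,\tau_{-t/2}
\]
form a translation flow. We denote its multiplicative family by $(\rho_U)_U$. Since $\sigma^\vp_t=\tau_tr^0_{2t}$, we have
\begin{equation}\label{EqnSigmaTau}
(\sigma^\vp_t\ot\iota)(U)=(\tau_t\ot\iota)(U)\,\rho_U^{2it}.
\end{equation}
Comparison with \eqref{EqnW} shows that $\rho_W=\hat\delta^{1/2}$. Let $\theta=\vp_{\delta^{1/2}}$ be the weight halfway between $\vp$ and $\psi=\vp_\delta$, as defined in \cite{Vaes}. Its modular group is $\sigma^\theta_t=\Ad(\delta^{it/2})\sigma^\vp_t$.

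\begin{Theorem}\label{ThmGeneral}
Let $U$ be a corepresentation of a locally compact quantum group and put $\rho=\rho_U$. For all $\xi,\eta\in H_U$ and $t\in\R$,
\begin{align*}
\sigma^\theta_t(U_{\xi,\eta})&=U_{\rho^{it}\xi,\,\rho^{-it}\eta},\\
\sigma^\vp_t(U_{\xi,\eta})&=\delta^{-it/2}\,U_{\rho^{it}\xi,\,\rho^{-it}\eta}\,\delta^{it/2},\\
\sigma^\psi_t(U_{\xi,\eta})&=\delta^{it/2}\,U_{\rho^{it}\xi,\,\rho^{-it}\eta}\,\delta^{-it/2},\\
\tau_t(U_{\xi,\eta})&=\delta^{-it/2}\,U_{\rho^{-it}\xi,\,\rho^{-it}\eta}\,\delta^{it/2}.
\end{align*}
In particular, \eqref{EqnCov} holds for all $U$ with $A=\rho_U$ and $B=\rho_U^{-1}$ if and only if $\delta$ is affiliated with the centre of $M$.
\end{Theorem}
\begin{proof}
We have
\begin{equation}\label{EqnSplit}
l^0_tr^0_t=\sigma^\psi_{t/2}\sigma^\vp_{t/2}=\sigma^\theta_t,\qquad l^0_tr^0_{-t}=\Ad(\delta^{it/2})\,\tau_t.
\end{equation}
By Lemma \ref{LemFlow} these automorphisms send $U$ to $\rho^{it}U\rho^{it}$ and $\rho^{it}U\rho^{-it}$, respectively. The four formulas follow. The last statement follows because the coefficients of $W$ generate $M$.
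\end{proof}

Let $\Lambda_\theta$, $\nabla_\theta$ and $J_\theta$ be the GNS-map, the modular operator and the modular conjugation of $\theta$.

\begin{Corollary}
If $\xi\in\Dom(\rho^{iz})$ and $\eta\in\Dom(\rho^{-i\bar z})$, then $U_{\xi,\eta}\in\Dom(\sigma^\theta_z)$ and $\sigma^\theta_z(U_{\xi,\eta})=U_{\rho^{iz}\xi,\,\rho^{-i\bar z}\eta}$. If $U_{\xi,\eta}\in\cN_\theta$, then
\[
\nabla_\theta^{it}\Lambda_\theta(U_{\xi,\eta})=\Lambda_\theta(U_{\rho^{it}\xi,\,\rho^{-it}\eta}),\qquad
J_\theta\Lambda_\theta(U_{\xi,\eta})=\Lambda_\theta\big((U_{\rho^{-1/2}\xi,\,\rho^{-1/2}\eta})^*\big),
\]
where the second formula assumes $\xi,\eta\in\Dom(\rho^{-1/2})$.
\end{Corollary}
\begin{proof}
The map $(\xi,\eta)\mapsto U_{\xi,\eta}$ is bounded and sesquilinear. So $w\mapsto U_{\rho^{iw}\xi,\,\rho^{-i\bar w}\eta}$ is bounded and continuous on the strip between $\R$ and $\R+z$, and analytic inside it. This proves the first claim. For the rest use $\nabla_\theta^{it}\Lambda_\theta(x)=\Lambda_\theta(\sigma_t^\theta(x))$ for $x\in\cN_\theta$, and $J_\theta\Lambda_\theta(x)=\Lambda_\theta(\sigma^\theta_{i/2}(x)^*)$ for $x\in\cN_\theta\cap\Dom(\sigma^\theta_{i/2})$.
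\end{proof}

We now recover the known formulas. In the setting of the Plancherel theorem, $\int^\oplus D_U^{-2}d\mu(U)$ and $\int^\oplus E_U^{-2}d\mu(U)$ are the densities of $\hat\vp$ and $\hat\psi$ with respect to the trace $\int\Tr_{H_U}d\mu(U)$. So the next proposition contains \eqref{EqnCK} and its non-unimodular version \cite{Cas}, \cite[\S 3]{KraI}.

\begin{Proposition}\label{PropDM}
Suppose that $\Tr$ is a normal semi-finite faithful trace on $\hat M$. Write $\hat\vp=\Tr(D^{-2}\,\cdot\,)$ and $\hat\psi=\Tr(E^{-2}\,\cdot\,)$. Then
\[
\sigma^\vp_t(W_{\xi,\eta})=\nu^{it^2/2}\,W_{D^{2it}\xi,\,E^{2it}\eta}\,\delta^{it}.
\]
If $(M,\De)$ is unimodular, such a trace exists and can be chosen so that $D=\rho_W^{1/2}$ and $E=\rho_W^{-1/2}$.
\end{Proposition}
\begin{proof}
Since $\sigma^{\hat\vp}_t=\Ad D^{-2it}$, \eqref{EqnW} gives $(\tau_{-t}\ot\iota)(W)=(\delta^{it}\ot D^{-2it})W(1\ot D^{2it})$. By \eqref{EqnDelta} for the dual, $\hat\delta^{it}=\nu^{it^2/2}E^{-2it}D^{2it}$. As $\sigma^\psi_t=\tau_{-t}l^0_{2t}$, we get
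\[
(\sigma^\psi_t\ot\iota)(W)=\hat\delta^{it}\,(\tau_{-t}\ot\iota)(W)=\nu^{it^2/2}(\delta^{it}\ot E^{-2it})W(1\ot D^{2it}).
\]
Conjugation by $\delta^{-it}\ot1$ gives the formula. If $\delta=1$, then $\sigma^{\hat\vp}_t=\hat\tau_t=\Ad\rho_W^{-it}$ by \eqref{EqnW} and Theorem \ref{ThmGeneral}. Hence $\Tr=\hat\vp_{\rho_W}$ is a trace, and the densities of $\hat\vp$ and $\hat\psi=\hat\vp_{\hat\delta}$ are $\rho_W^{-1}$ and $\rho_W$.
\end{proof}

We turn to covariance, as defined in \eqref{EqnCov}.

\begin{Lemma}\label{LemCov}
Strictly positive operators $A$ and $B$ satisfy \eqref{EqnCov} if and only if $A^{it}=B^{it}\rho_U^{2it}$ and
\begin{equation}\label{EqnTauCov}
(\tau_t\ot\iota)(U)=B^{-it}\,U\,B^{it},\qquad t\in\R.
\end{equation}
Any $B$ satisfying \eqref{EqnTauCov} commutes strongly with $\rho_U$. Hence $U$ is covariant if and only if \eqref{EqnTauCov} holds for some $B$.
\end{Lemma}
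\begin{proof}
By \eqref{EqnSigmaTau}, condition \eqref{EqnCov} says that $(\tau_t\ot\iota)(U)=B^{-it}UA^{it}\rho_U^{-2it}$. The left hand side is a corepresentation. For unitaries $v,w$, the element $vUw$ is a corepresentation only if $wv=1$. This proves the first statement.

Suppose that an automorphism $\gamma$ of $M$ commutes with $r^0$ and that $(\gamma\ot\iota)(U)=w^*Uw$ for a unitary $w$. Applying $\gamma r^0_s=r^0_s\gamma$ to $U$ gives $w^*Uw\rho_U^{is}=w^*U\rho_U^{is}w$. So $w$ commutes with $\rho_U^{is}$. Now take $\gamma=\tau_t$.
\end{proof}

Let $\cA_U=\{(\iota\ot\om)(U)\mid\om\in B(H_U)_*\}$ be the space of coefficients of $U$.

\begin{Proposition}\label{PropCriteria}
Let $U$ be a corepresentation.
\begin{enumerate}
\item $U$ is covariant if and only if there is a strictly positive $C$ such that $\delta^{it}\ot C^{-it}$ commutes with $U$ for all $t$.
\item If $U$ is irreducible and $H_U$ is separable, then $U$ is covariant if and only if $\sigma^\vp_t(\cA_U)\subseteq\cA_U$ for all $t$.
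\end{enumerate}
\end{Proposition}
\begin{proof}
(1) The automorphism $\Ad\delta^{it}=\sigma^\psi_t\sigma^\vp_{-t}$ commutes with $r^0$. By the previous proof, any such $C$ commutes strongly with $\rho_U$. The formula for $\tau_t$ in Theorem \ref{ThmGeneral} now shows that $C=(\rho_UB)^2$ is a bijection between the operators $B$ in \eqref{EqnTauCov} and the operators $C$ in the statement.

(2) Covariance clearly implies that $\cA_U$ is invariant. Conversely, if $\cA_U$ is invariant under $\sigma^\vp$, it is invariant under $\tau$ by \eqref{EqnSigmaTau}. For inequivalent irreducible $U$ and $V$ we have $\hat M_{U\oplus V}=B(H_U)\oplus B(H_V)$, so $\cA_U\cap\cA_V=\{0\}$. Therefore $(\tau_t\ot\iota)(U)=w_t^*Uw_t$ for unitaries $w_t$, which are unique up to scalars. They define a homomorphism from $\R$ to the projective unitary group of $H_U$.

The map $t\mapsto w_t^*yw_t$ is norm continuous when $y=(\om\ot\iota)(U)$. By Kaplansky's theorem and separability, every $y\in B(H_U)$ is the strong limit of a sequence of such elements. So this map is weakly Borel for all $y$, and the homomorphism is Borel. A Borel projective representation of $\R$ on a separable Hilbert space lifts to a strongly continuous unitary representation \cite[Chapter VII]{Var}. This gives \eqref{EqnTauCov}.
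\end{proof}

\section{Unimodular extensions}\label{SectExt}

In this section we show that covariance is always inherited from a unimodular quantum group. We use two constructions. The first turns the scaling group into conjugation by a one-parameter subgroup, and the second removes the modular element.

The first construction is a standard semidirect product; compare \cite[\S 4]{DDS}. Let $G$ be a second countable locally compact group and let $\kappa$ be a continuous action of $G$ on $M$ with $\kappa_G\subseteq\{\tau_t\mid t\in\R\}$. We write elements of $M_G=L^\infty(G)\ot M$ as functions on $G$ and put
\[
\De_G(F)(s,s')=(\kappa_{s'}\ot\iota)\De(F(ss')).
\]

\begin{Lemma}\label{LemSemi}
$(M_G,\De_G)$ is a locally compact quantum group with scaling group $\iota\ot\tau_t$, and $\iota\ot\De$ is a morphism from $(M,\De)$ to it.
\begin{enumerate}
\item Its corepresentations are the functions $s\mapsto\pi(s)V$, where $V$ is a corepresentation of $(M,\De)$ and $\pi$ is a unitary representation of $G$ on $H_V$ with $(\kappa_s\ot\iota)(V)=\pi(s)^*V\pi(s)$. We denote them by $(\pi,V)$. The restriction of $(\pi,V)$ is $V$.
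\item If $G$ has a central one-parameter subgroup $(k_t)$ with $\kappa_{k_t}=\tau_t$, then $\iota\ot\tau_t=l_{-t}r_t$ for a translation flow $(l,r)$ on $M_G$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The $\kappa_s$ commute with each other and satisfy $\De\kappa_s=(\kappa_s\ot\kappa_s)\De$. This gives coassociativity. The morphism identities follow from coassociativity of $\De$. Write $\psi\kappa_s=n(s)\psi$, and let $ds$ and $d_rs$ be left and right Haar measures on $G$. Integrating first over $M$ and then over $G$, we see that
\[
F\mapsto\int\vp(F(s))\,ds,\qquad F\mapsto\int\psi(F(s))\,n(s)\,d_rs
\]
are left and right invariant, respectively. The first weight has modular group $\iota\ot\sigma^\vp_t$, so the scaling group is $\iota\ot\tau_t$ by \eqref{EqnComm}.

(1) Substitution shows that $(\pi,V)$ is a corepresentation with restriction $V$. Conversely, let $U$ be a corepresentation. The left translations $\ell_k(F)(s)=F(ks)$ satisfy $\De_G\ell_k=(\ell_k\ot\iota)\De_G$. As in Lemma \ref{LemFlow}, it follows that $(\ell_k\ot\iota)(U)U^*=1\ot\pi(k)$ for a continuous unitary representation $\pi$. The function $s\mapsto\pi(s)^*U(s)$ is invariant under left translations, so it is a constant $V$. The corepresentation identity becomes
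\[
(\kappa_s\ot\iota\ot\iota)(\De\ot\iota)(V)=(\pi(s)^*V\pi(s))_{13}V_{23}.
\]
By continuity this holds for all $s$. The case $s=e$ shows that $V$ is a corepresentation, and the relation between $\pi$ and $V$ follows.

(2) Take $l_t(F)(s)=F(k_ts)$ and $r_t(F)(s)=\tau_t(F(sk_t))$.
\end{proof}

The second construction adjoins a real coordinate $b$ which does not commute with $M$.

\begin{Proposition}\label{PropExt}
Suppose that $\nu=1$ and that there is a translation flow $(L,R)$ with
\begin{equation}\label{EqnLR}
L_tR_{-t}=\Ad\delta^{-it},\qquad t\in\R.
\end{equation}
Then $(M,\De)$ is a retract of a unimodular locally compact quantum group.
\end{Proposition}
\begin{proof}
By Lemma \ref{LemFlow} applied to $W$, the groups $L$ and $R$ commute. Invariance of the Haar weights and \eqref{EqnFlow} give $\vp L_t=\vp$ and $\psi R_t=\psi$. Since $\nu=1$, the automorphism $\Ad\delta^{it}$ preserves both $\vp$ and $\psi$. By \eqref{EqnLR} so do $L_t$ and $R_t$. Hence they fix $\delta^{is}=[D\psi:D\vp]_s$.

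\emph{The algebra.} Let $\tM=(M\rtimes_L\R)\ot\C^2$. It is generated by $M$ and the spectral projections of an injective self-adjoint operator $b$, where $\sgn b$ generates $\C^2$ and
\[
|b|^{it}\,x\,|b|^{-it}=L_t(x),\qquad x\in M.
\]
Equivalently, $\tM$ is the crossed product of $M$ by the character group $\R\times\Z/2\Z$ of $\R^\times$, with canonical unitaries $\chi(b)$. Note that $b$ commutes strongly with $\delta$.

If $M$ acts on $H$, we realise $\tM$ on $H\ot L^2(\R,dy)$ as follows. The operator $b$ is multiplication by $y$. Let $p$ be the generator of the unitary dilation group of $L^2(\R)$, with the sign chosen so that $|b|^{it}p|b|^{-it}=p+t$. Then $x\in M$ acts as the $M$-valued function $t\mapsto L_t(x)$ of $p$. On each half-line this is the usual realisation of $M\rtimes_L\R$, up to a Mellin transform. The operator $\delta$ acts on $H$ only.

Put $a=-i\,d/dy$. Dilations scale $a$ and $b$ by inverse factors. Hence $\sgn a$ commutes with $p$ and $|a|^{it}p|a|^{-it}=p-t$. So $\sgn a$ commutes with $M$, and $|a|^{it}x|a|^{-it}=L_{-t}(x)$ for $x\in M$.

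\emph{The comultiplication.} Since $\De L_t=(L_t\ot\iota)\De$, the map $\De$ extends to an injective normal unital $*$-homomorphism
\[
\alpha:\tM\to\tM\ot M,\qquad\alpha|_M=\De,\qquad\alpha(b)=b\ot1.
\]
Consider the self-adjoint operator $Z=a\delta^{-1}\ot b$. Its sign commutes with $M\ot M$. By \eqref{EqnLR} and \eqref{EqnFlow},
\[
|Z|^{it}\De(x)|Z|^{-it}=(L_{-t}\Ad\delta^{-it}\ot L_t)\De(x)=(R_{-t}\ot L_t)\De(x)=\De(x).
\]
Thus $e^{iZ}$ commutes with $\De(M)$. Put $\tD=\Ad(e^{iZ})\circ\alpha$. As $e^{isa}be^{-isa}=b+s$, we obtain
\begin{equation}\label{EqnNewDelta}
\tD|_M=\De,\qquad\tD(b)=b\ot1+\delta^{-1}\ot b.
\end{equation}
So $\tD$ is a normal unital $*$-homomorphism from $\tM$ to $\tM\ot\tM$. Coassociativity of $\tD$ and the morphism identities for $\alpha$ are immediate on $M$ and on $b$, so they hold on $\tM$.

\emph{The Haar weight.} The dual action of $\R^\times$ on $\tM$ fixes $M$ and scales $b$. Integrating it against $dy/|y|$ gives a normal semi-finite faithful operator valued weight $T$ from $\tM$ to $M$. Since $L$ preserves $\vp$ and $\psi$, and $\nu=1$, the operators $b$ and $\delta$ are affiliated with the centralisers of the dual weights $\vp T$ and $\psi T$. By Lemma \ref{LemInv}, the normal semi-finite faithful weight
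\[
\tpsi=(\psi T)_{|b|}
\]
is right invariant for $\tD$.

We obtain left invariance by symmetry. Put $c=\delta b$. By \eqref{EqnLR} and \eqref{EqnNewDelta},
\[
|c|^{it}x|c|^{-it}=R_t(x)\quad(x\in M),\qquad\tD^{\rm op}(c)=c\ot1+\delta\ot c.
\]
The actions $L$ and $R$ differ by the cocycle $\delta^{it}$. So $\tM$ is also the crossed product for $R$, with $c$ in the place of $b$ and with the same dual action. The quantum group $(M,\De^{\rm op})$ has right Haar weight $\vp$ and modular element $\delta^{-1}$, and $(R,L)$ is a translation flow for it that satisfies \eqref{EqnLR}. Our construction applied to these data therefore yields $(\tM,\tD^{\rm op})$. By Lemma \ref{LemInv} again, $(\vp T)_{|c|}$ is left invariant for $\tD$. Finally, $[D(\psi T):D(\vp T)]_t=\delta^{it}$, so that
\[
(\vp T)_{|c|}=\big((\vp T)_\delta\big)_{|b|}=(\psi T)_{|b|}=\tpsi.
\]
Hence $(\tM,\tD)$ is a unimodular locally compact quantum group, and $\alpha$ exhibits $(M,\De)$ as a retract of it.
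\end{proof}

We can now prove the two main theorems. There is no restriction on the scaling constant in either of them.

\begin{Theorem}\label{ThmMonoidal}
For a locally compact quantum group $(M,\De)$ the following are equivalent.
\begin{enumerate}
\item There are multiplicative families $(A_U)_U$ and $(B_U)_U$ such that
\[
\sigma^\vp_t(U_{\xi,\eta})=U_{A_U^{it}\xi,\,B_U^{it}\eta}
\]
for all corepresentations $U$, all $\xi,\eta\in H_U$ and all $t\in\R$.
\item There is a strictly positive operator $g$ affiliated with $\hat M$ such that $\hat\De(g^{it})=g^{it}\ot g^{it}$ and $\hat\tau_t=\Ad g^{it}$ for all $t$.
\item There is a translation flow $(l,r)$ with $\tau_t=l_{-t}r_t$ for all $t$.
\item $(M,\De)$ is a retract of a unimodular locally compact quantum group.
\item $(M,\De)$ is a quotient of a unimodular locally compact quantum group.
\end{enumerate}
\end{Theorem}
\begin{proof}
(1)$\Rightarrow$(2). Put $g=B_W$. The self-intertwiners of $W$ form the algebra $\hat M'$, so $g^{it}\in\hat M$. By \eqref{EqnTauCov} and \eqref{EqnW}, $\hat\tau_t=\Ad g^{it}$. The pentagon equation says that the unitary $W$ intertwines the multiple $W_{12}$ of $W$ with $W\tp W$. Compatibility with the intertwiners $\xi\mapsto\xi\ot\eta$ shows that the operator attached to this multiple is $g\ot1$. Hence $W(g^{it}\ot1)W^*=g^{it}\ot g^{it}$, which is the required formula for $\hat\De(g^{it})$.

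(2)$\Rightarrow$(3). The formula for $\hat\De(g^{it})$ is equivalent to $(g^{-it}\ot1)W(g^{it}\ot1)=(1\ot g^{it})W$. So $l_t=\Ad g^{-it}$ is an automorphism of $M$. With $r_t=l_t\tau_t$ we get
\[
(l_t\ot\iota)(W)=(1\ot g^{it})W,\qquad(r_t\ot\iota)(W)=W(1\ot g^{it}).
\]
The group law for $r$ and the relations \eqref{EqnFlow} now hold on the coefficients of $W$, and hence on $M$.

(3)$\Rightarrow$(4). We first reduce to $\nu=1$. The direct product of $(M,\De)$ and $(M,\De^{\rm op})$ has $(M,\De)$ as a retract. Its scaling group is $\tau_t\ot\tau_{-t}$, which preserves its left Haar weight $\vp\ot\psi$. So its scaling constant is $1$. It satisfies (3) with the flow $(l_t\ot r_t,\,r_t\ot l_t)$. We may therefore assume that $\nu=1$.

Let $(K_U)_U$ be the family attached to $(l,r)$. Then $B=K_W$ satisfies \eqref{EqnTauCov} for $W$, so $K_W$ commutes strongly with $\rho_W$ by Lemma \ref{LemCov}. By Lemma \ref{LemFlow} the four groups $l$, $r$, $l^0$, $r^0$ commute. Hence
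\[
L_t=l^0_{-2t}\,l_{-2t},\qquad R_t=r^0_{-2t}\,r_{-2t}
\]
is a translation flow. By \eqref{EqnSplit}, $L_tR_{-t}=\Ad(\delta^{-it})\tau_{-2t}\tau_{2t}=\Ad\delta^{-it}$. Now Proposition \ref{PropExt} applies.

(4)$\Rightarrow$(5) is trivial.

(5)$\Rightarrow$(1). Let $M\subseteq\tM$ with $(\tM,\tD)$ unimodular. Each corepresentation $U$ of $(M,\De)$ is also one of $(\tM,\tD)$, and as such it has an operator $\tilde\rho_U$. By \eqref{EqnTauMor} and Theorem \ref{ThmGeneral}, $B_U=\tilde\rho_U^{-1}$ satisfies \eqref{EqnTauCov}. By Lemma \ref{LemCov} we can take $A_U=B_U\rho_U^2$. Both families are multiplicative.
\end{proof}

\begin{Theorem}\label{ThmSingle}
Every locally compact quantum group $(M,\De)$ is a closed quantum subgroup of a unimodular locally compact quantum group $(\tM,\tD)$ such that, for each corepresentation $U$ of $(M,\De)$, the following are equivalent.
\begin{enumerate}
\item There are strictly positive operators $A$, $B$ on $H_U$ with $\sigma^\vp_t(U_{\xi,\eta})=U_{A^{it}\xi,\,B^{it}\eta}$ for all $\xi,\eta\in H_U$ and $t\in\R$.
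\item $U$ is the restriction of a corepresentation of $(\tM,\tD)$.
\item $U$ is the restriction, along some morphism, of a corepresentation of some unimodular locally compact quantum group.
\end{enumerate}
If $U$ is irreducible and $H_U$ is separable, these conditions hold if and only if $\cA_U$ is invariant under $\sigma^\vp$.
\end{Theorem}
\begin{proof}
Apply Lemma \ref{LemSemi} with $G=\R$ and $\kappa=\tau$. By part (2) of that lemma and Theorem \ref{ThmMonoidal}, $(M_\R,\De_\R)$ is a retract of a unimodular quantum group $(\tM,\tD)$. By composition we get a morphism from $(M,\De)$ to $(\tM,\tD)$.

(1)$\Rightarrow$(2). Put $\pi(t)=B^{it}$. By \eqref{EqnTauCov}, $(\pi,U)$ is a corepresentation of $(M_\R,\De_\R)$. Regarded as a corepresentation of $(\tM,\tD)$, it restricts to itself on $(M_\R,\De_\R)$, and hence to $U$ on $(M,\De)$.

(2)$\Rightarrow$(3) is trivial.

(3)$\Rightarrow$(1). Let $(\alpha\ot\iota)(\tilde U)=\tilde U_{13}U_{23}$, where $\tilde U$ is a corepresentation of a unimodular quantum group with scaling group $\tilde\tau$. Put $v=\rho_{\tilde U}^{it}$. Theorem \ref{ThmGeneral} gives $(\tilde\tau_t\ot\iota)(\tilde U)=v\tilde Uv^*$. Applying $\tilde\tau_t\ot\tau_t\ot\iota$ and using \eqref{EqnTauMor}, we find
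\[
v_3\,\tilde U_{13}U_{23}\,v_3^*=v_3\,\tilde U_{13}\,v_3^*\,\big((\tau_t\ot\iota)(U)\big)_{23}.
\]
So \eqref{EqnTauCov} holds with $B=\rho_{\tilde U}^{-1}$.

The last statement is Proposition \ref{PropCriteria}(2). It remains to see that the subgroup is closed. By \eqref{EqnW}, $W$ satisfies \eqref{EqnTauCov} with $B=P$. So $W$ is the restriction of a corepresentation $\tilde U$ of $(\tM,\tD)$. Let $V$ be the restriction of $\tilde W$. Since $\tilde W\tp\tilde U$ is equivalent to a multiple of $\tilde W$, its restriction $V\tp W$ is equivalent to a multiple of $V$. It is also equivalent to a multiple of $W$. Hence $V$ and $W$ are quasi-equivalent.
\end{proof}

\begin{Remark}
If $M$ has separable predual, then so do the unimodular quantum groups constructed in Theorems \ref{ThmMonoidal} and \ref{ThmSingle}.
\end{Remark}

\section{Examples}\label{SectEx}

We now compare Theorem \ref{ThmMonoidal} with weaker forms of covariance. Call $U$ \emph{inner covariant} if \eqref{EqnCov} holds with $A$ and $B$ affiliated with $\hat M_U$. Since $\rho_U$ is affiliated with $\hat M_U$, this only requires \eqref{EqnTauCov} with $B^{it}\in\hat M_U$. For irreducible $U$ it is the same as covariance. In the setting of the Plancherel theorem, inner covariance of $W$ means that \eqref{EqnCK} holds for suitable measurable fields of strictly positive operators. For a discrete quantum group it implies unimodularity, by \cite[Proposition 2.1]{KraII}. We show that outside the discrete case it does not imply the conditions of Theorem \ref{ThmMonoidal}.

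In this section $(M,\De)$ is the discrete dual of $SU_q(2)$, with $0<q<1$. Its modular element is not central. Its corepresentations correspond to the representations of the type I C$^*$-algebra $C(SU_q(2))$ \cite{WorII}. The scaling group of $SU_q(2)$ fixes the diagonal generator and multiplies the off-diagonal generator $\gamma$ by $q^{\pm2it}$. So $\tau$ factors through an action $\kappa$ of $\T$, where $\kappa_z$ corresponds to $\gamma\mapsto z\gamma$. Let $V_0$ be the irreducible corepresentation on $\ell^2(\mathbb N)$ in which $\gamma e_n=q^ne_n$. The spectrum of $\gamma$ shows that $(\kappa_z\ot\iota)(V_0)$ is not equivalent to $V_0$ for $z\neq1$. In particular, $V_0$ is not covariant.

Let $N$ be a second countable locally compact group with a continuous action $\beta$ of $\T$. Let $G=N\rtimes_\beta\T$ and let $\chi:G\to\T$ be the projection. We let $G$ act on $M$ through $\chi$ and form $(M_G,\De_G)$ as in Lemma \ref{LemSemi}. For a corepresentation $U=(\pi,V)$, the algebra $\hat M_U$ is generated by $\pi(G)$ and $\hat M_V$, and $\pi(N)$ commutes with $\hat M_V$. Condition \eqref{EqnTauCov} for $U$ says that $B^{it}$ commutes with $\pi(G)$ and that $B$ satisfies \eqref{EqnTauCov} for $V$.

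For a character $\zeta$ of $N$, define $U^\zeta=(\pi,V)$ on $L^2(\T)\ot\ell^2(\mathbb N)$ by
\[
\begin{gathered}
V=\int^\oplus_\T(\kappa_y\ot\iota)(V_0)\,dy,\\
(\pi(z)f)(y)=f(z^{-1}y),\qquad(\pi(n)f)(y)=\zeta(\beta_y^{-1}(n))f(y),
\end{gathered}
\]
where $z\in\T$ and $n\in N$.

\begin{Lemma}\label{LemEx}
The following statements hold.
\begin{enumerate}
\item No operator $B$ that satisfies \eqref{EqnTauCov} for $U^\zeta$ commutes strongly with $L^\infty(\T)\ot1$.
\item A corepresentation $(\pi,V)$ is inner covariant if there is a continuous unitary representation $u$ of $\T$ in $\pi(N)''$ with $u_z\pi(n)u_z^*=\pi(\beta_z(n))$.
\item If $\chi$ is trivial on every central one-parameter subgroup of $G$, then $(M_G,\De_G)$ is not a quotient of a unimodular quantum group.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Such a $B$ would commute with both translations and multiplications on $L^2(\T)$. Then $B=1\ot B_0$, and $B_0$ would satisfy \eqref{EqnTauCov} for $V_0$. This is impossible.

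(2) The unitaries $w_z=u_z^*\pi(z)\in\pi(G)''$ commute with $\pi(N)$, and hence with $u$. So they form a representation of $\T$ that commutes with $\pi(G)$. Since $u_z$ commutes with $\hat M_V$, we have $w_z^*Vw_z=(\kappa_z\ot\iota)(V)$. This gives \eqref{EqnTauCov}.

(3) Otherwise Theorem \ref{ThmMonoidal} gives a multiplicative family $(B_U)_U$ satisfying \eqref{EqnTauCov}. We regard a representation $\pi$ of $G$ as the corepresentation $(\pi,1)$. Let $\lambda$ be the left regular representation. As in the proof of Theorem \ref{ThmMonoidal}, $B_\lambda^{it}$ is a group-like unitary in $\lambda(G)''$. By the duality theorem for groups \cite[\S VII.3]{Tak}, $B_\lambda^{it}=\lambda(k_t)$ for a one-parameter subgroup $(k_t)$. This subgroup is central, since $B_\lambda^{it}$ commutes with $\lambda(G)$.

Multiplication by $\chi$ on $L^2(G)$ intertwines $\lambda$ with $\chi\tp\lambda$. Hence $B_\chi^{it}=\chi(k_t)=1$. Next, multiplication by $y$ on $L^2(\T)$ intertwines $U^1$ with $\chi\tp U^1$. Since $B_\chi=1$, it commutes with $B^{it}_{U^1}$. This contradicts (1).
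\end{proof}

\begin{Theorem}\label{ThmExamples}
For each of the following properties there is a locally compact quantum group with separable predual that has it.
\begin{enumerate}
\item It is a quotient of a unimodular quantum group, but its modular element is not central.
\item All its corepresentations are inner covariant, but it is not a quotient of a unimodular quantum group.
\item Its regular corepresentation is inner covariant, but the coefficient space of some irreducible corepresentation is not invariant under the modular group.
\item It satisfies {\rm(2)} and has a compact open subgroup.
\end{enumerate}
The examples for {\rm(1)}, {\rm(2)} and {\rm(3)} can be taken to be of type I.
\end{Theorem}
\begin{proof}
(1) Let $N$ be trivial. The modular element is $1\ot\delta$, and Lemma \ref{LemSemi}(2) and Theorem \ref{ThmMonoidal} apply.

(2) Let $N=\C^2\rtimes SU(2)$ and $\beta_z(v,k)=(zv,k)$. The centre of $G$ is finite, so Lemma \ref{LemEx}(3) applies. We verify the hypothesis of Lemma \ref{LemEx}(2) for an arbitrary representation $\pi$ of $N$.

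On the subspace fixed by $\C^2$, whose projection is central in $\pi(N)''$, we take $u_z=1$. On its complement the spectral measure of $\C^2$ lives on $\C^2\setminus\{0\}$. We identify this set with $SU(2)\times\R_{>0}$ through $(k,r)\mapsto rke_1$. By the imprimitivity theorem the complement is $L^2(SU(2))\ot H'$, where $SU(2)$ acts by left translations, functions of $k$ act by multiplication, and functions of $r$ act on $H'$. So $\pi(N)''$ contains $B(L^2(SU(2)))\ot1$. Scalar multiplication by $z$ on $\C^2\setminus\{0\}$ is right translation by ${\rm diag}(z,\bar z)$ in the variable $k$. Hence the right regular representation of the diagonal torus provides $u$.

(3) Let $N=\C\times\R$ be the Heisenberg group and let $\beta$ act by rotations on $\C$. Write the regular corepresentation of $(M_G,\De_G)$ as $(\pi,V)$. It absorbs $\lambda$, so $\pi$ is quasi-equivalent to $\pi\ot\lambda$, and thus to $\lambda$. Therefore $\pi(N)''$ is the group von Neumann algebra of $N$. By the Stone-von Neumann theorem this is $L^\infty(\R^\times)\ot B(L^2(\R))$. On each fibre $\beta_z$ is implemented by $z^{\pm\mathsf n}$, where $\mathsf n$ is the number operator and the sign depends on that of the central character. So Lemma \ref{LemEx}(2) applies.

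Now let $\zeta$ be a non-trivial character of $N$. The characters $\zeta\beta_y^{-1}$, $y\in\T$, are distinct. So for $U^\zeta$ we have $\pi(N)''=L^\infty(\T)\ot1$ and $\pi(G)'=1\ot B(\ell^2(\mathbb N))$. Since $V_0$ is irreducible, so is $U^\zeta$. By Lemma \ref{LemEx}(1) it is not covariant, and we conclude with Proposition \ref{PropCriteria}(2).

(4) Let $\mathbb F\subseteq SL(2,\Z)$ be a free group of rank two without non-trivial unipotent elements, for instance a Schottky group. The cocycles $\mathbb F\to\Z^2$ form a lattice of rank four, while the coboundaries with values in $\R^2$ form a plane. Choose a cocycle $c$ outside this plane. Put $N=\T^2\rtimes\mathbb F$ and $\beta_z(x,h)=(z^{c(h)}x,h)$. Then $\T^3$ is open in $G$. Since $(M,\De)$ is discrete, it is also an open subgroup of $(M_G,\De_G)$.

A central one-parameter subgroup of $G$ lies in $\T^3$. If $(v,s)\in\R^2\times\R$ is its generator, then commutation with $\mathbb F$ says that $sc$ is the coboundary of $\pm v$. So $s=0$, and Lemma \ref{LemEx}(3) applies.

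The right action $m\mapsto h^Tm$ of $\mathbb F$ on $\Z^2\setminus\{0\}$ is free, and $(m,h)\mapsto\langle m,c(h)\rangle$ is a cocycle for it. Hence there is a function $f:\Z^2\to\Z$ with
\[
f(m)-f(h^Tm)=\langle m,c(h)\rangle,\qquad m\in\Z^2,\ h\in\mathbb F.
\]
For a representation $\pi$ of $N$, let $p_m$, $m\in\Z^2$, be the spectral projections of $\pi|_{\T^2}$. Then $p_m\pi(h)=\pi(h)p_{h^Tm}$, so $u_z=\sum_mz^{f(m)}p_m$ satisfies the hypothesis of Lemma \ref{LemEx}(2).

Finally, by Lemma \ref{LemSemi} the corepresentations of $(M_G,\De_G)$ correspond to the representations of $(C(SU_q(2))\ot C^*(N))\rtimes\T$. This C$^*$-algebra embeds in $C(SU_q(2))\ot C^*(N)\ot\mathcal K(L^2(\T))$. It is therefore of type I whenever $N$ is, which is the case in (1), (2) and (3).
\end{proof}

\appendix

\section{Invariance of the weight}\label{AppA}

We use the notation from the proof of Proposition \ref{PropExt}, including $c=\delta b$.

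\begin{Lemma}\label{LemInv}
The weight $\tpsi=(\psi T)_{|b|}$ is right invariant for $\tD$.
\end{Lemma}
\begin{proof}
Let $\mathcal F$ be the space of bounded Borel functions on $\R$ that vanish outside a compact subset of $\R^\times$. Let $x\in\cN_\psi$ and $f\in\mathcal F$. Since $\psi L_t=\psi$, the dual weight satisfies
\[
\psi T\big(f(b)^*x^*xf(b)\big)=\psi(x^*x)\int|f(y)|^2\,\frac{dy}{|y|},
\]
by \cite[\S X.1, \S X.2]{Tak} and the Plancherel formula for $\R^\times$. Inserting the density $|b|$ and polarising, we get
\begin{equation}\label{EqnWeight}
\tpsi\big(f_2(b)^*\,z\,f_1(b)\big)=\psi(z)\int f_1(y)\overline{f_2(y)}\,dy,\qquad z\in\mathcal M_\psi,\ f_1,f_2\in\mathcal F.
\end{equation}
The modular group $\tilde\sigma$ of $\tpsi$ fixes $b$ and equals $L_t\sigma^\psi_t$ on $M$. Let $\tilde\Gamma$ be the GNS-map of $\tpsi$ and $\tilde J$ its modular conjugation.

\emph{Step 1.} We show that $\cC={\rm span}\{xf(b)\mid x\in\cN_\psi,\ f\in\mathcal F\}$ is a core for $\tilde\Gamma$. The space $\cC$ is stable under left multiplication by $M$ and by $\chi(b)$, for each character $\chi$ of $\R^\times$. So the domain $\overline\cC$ of the closure of $\tilde\Gamma|_\cC$ is a left ideal in $\tM$.

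Take a net of positive contractions in $\cN_\psi$ that tends strongly to $1$. Average it over $\tilde\sigma$ with a fixed Gaussian, and multiply on the right by $1_{[1/n,n]}(|b|)$. This gives a bounded net $(e_j)$ of $\tilde\sigma$-analytic elements of $\cC$ such that $e_j$ and $\tilde\sigma_{i/2}(e_j)$ tend to $1$ in the $\sigma$-strong$^*$ topology. For $v\in\cN_{\tpsi}$ we have $ve_j\in\overline\cC$ and
\[
\tilde\Gamma(ve_j)=\tilde J\tilde\sigma_{i/2}(e_j)^*\tilde J\,\tilde\Gamma(v)\to\tilde\Gamma(v).
\]
Hence $v\in\overline\cC$.

\emph{Step 2.} Fix a normal state $\om$ on $\tM$. Let $\Theta=\tpsi\circ(\iota\ot\om)$, a normal weight on $\tM\ot\tM$, and let $\Lambda_\Theta$ be its GNS-map. Fix $x\in\cN_\psi$. Since $\delta^{it}$ lies in the centraliser of $\psi$, there is a finite positive measure $m$ on $\R_{>0}$ with
\[
\psi(\delta^{-is}x^*x\delta^{it})=\int\lambda^{i(t-s)}\,dm(\lambda).
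\]
Let $m'$ be the distribution of $c$ in the state $\om$, which is a probability measure on $\R^\times$. For a relatively compact Borel set $S\subseteq\R^\times$ and a bounded Borel function $h$ on $\R^\times\times\R^\times$, put
\[
X_S(h)=\De(x)\,h(b\ot1,\,\delta^{-1}\ot b)\,(1_S(b)\ot1).
\]
We claim that $X_S(h)\in\cN_\Theta$ and
\begin{equation}\label{EqnIso}
\|\Lambda_\Theta(X_S(h))\|^2=\iint\!\int_S|h(y,w/\lambda)|^2\,dy\,dm(\lambda)\,dm'(w).
\end{equation}

First let $h_j(y,y')=\chi_j(y)\chi_j'(y')$, $j=1,2$, be characters, where $\chi_j'(\lambda)=\lambda^{it_j}$ for $\lambda>0$. Then $\chi_j'(\delta^{-1}\ot b)=\De(\delta^{-it_j})(1\ot\chi_j'(c))$. With $x_j=x\delta^{-it_j}$ and $f_j=1_S\chi_j$ we therefore have
\[
X_S(h_j)=\De(x_j)\big(f_j(b)\ot\chi_j'(c)\big).
\]
Let $\om'\in M_*$ be the restriction of $\om(\chi_2'(c)^*\,\cdot\,\chi_1'(c))$ to $M$. Then
\[
(\iota\ot\om)\big(X_S(h_2)^*X_S(h_1)\big)=f_2(b)^*\,(\iota\ot\om')\De(x_2^*x_1)\,f_1(b).
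\]
Now use \eqref{EqnWeight} and the right invariance of $\psi$. The case $h_1=h_2$ shows that $X_S(h_j)\in\cN_\Theta$, and in general
\begin{align*}
\langle\Lambda_\Theta(X_S(h_1)),\Lambda_\Theta(X_S(h_2))\rangle&=\psi(x_2^*x_1)\,\om'(1)\int_S\chi_1\overline{\chi_2}\,dy\\
&=\iint\!\int_S(h_1\overline{h_2})(y,w/\lambda)\,dy\,dm(\lambda)\,dm'(w).
\end{align*}
So $h\mapsto\Lambda_\Theta(X_S(h))$ extends from the trigonometric polynomials to an isometry $I$ on the $L^2$-space of the finite measure appearing in \eqref{EqnIso}. Consider the bounded Borel functions $h$ with $X_S(h)\in\cN_\Theta$ and $\Lambda_\Theta(X_S(h))=Ih$. They form a vector space that contains the trigonometric polynomials. Since $\Lambda_\Theta$ is closed, this space is closed under bounded pointwise limits of sequences. The monotone class theorem now proves the claim.

\emph{Step 3.} Take $h(y,y')=f(y+y')$ with $f\in\mathcal F$. By \eqref{EqnNewDelta},
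\[
X_S(h)=\tD(xf(b))\,(1_S(b)\ot1).
\]
Let $S_n=\{y\mid 1/n\leq|y|\leq n\}$. Applying \eqref{EqnIso} to the sets $S_n\setminus S_k$ shows that $\Lambda_\Theta(X_{S_n}(h))$ is a Cauchy sequence. Since $\Lambda_\Theta$ is closed, $\tD(xf(b))\in\cN_\Theta$. Translation invariance of Lebesgue measure gives
\[
\|\Lambda_\Theta(\tD(xf(b)))\|^2=\psi(x^*x)\int|f(y)|^2\,dy=\|\tilde\Gamma(xf(b))\|^2.
\]
Polarising first in $x$ and then in $f$, we obtain $\|\Lambda_\Theta(\tD(v))\|=\|\tilde\Gamma(v)\|$ for all $v\in\cC$. By Step 1 and the closedness of $\Lambda_\Theta$, this extends to all $v\in\cN_{\tpsi}$. Thus $\tpsi\big((\iota\ot\om)\tD(v^*v)\big)=\tpsi(v^*v)$ for all such $v$ and all normal states $\om$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cas} M. Caspers, \emph{Non-commutative integration on locally compact quantum groups}, PhD thesis, Radboud Universiteit Nijmegen, 2012.

\bibitem{CK} M. Caspers, E. Koelink, \emph{Modular properties of matrix coefficients of corepresentations of a locally compact quantum group}, J. Lie Theory 21 (2011); arXiv:1003.2278.

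\bibitem{DDS} B. Das, M. Daws, P. Salmi, \emph{Admissibility Conjecture and Kazhdan's Property (T) for quantum groups}, J. Funct. Anal. 276 (2019); arXiv:1804.03969.

\bibitem{DKSS} M. Daws, P. Kasprzak, A. Skalski, P. M. So{\l}tan, \emph{Closed quantum subgroups of locally compact quantum groups}, Adv. Math. 231 (2012).

\bibitem{Des} P. Desmedt, \emph{Aspects of the theory of locally compact quantum groups: amenability -- Plancherel measure}, PhD thesis, KU Leuven, 2003.

\bibitem{KN} M. Kalantar, M. Neufang, \emph{From quantum groups to groups}, Canad. J. Math. 65 (2013); arXiv:1110.5129.

\bibitem{KaS} P. Kasprzak, P. M. So{\l}tan, \emph{Quantum groups with projection on von Neumann algebra level}, arXiv:1410.1405.

\bibitem{KraI} J. Krajczok, \emph{Modular properties of type I locally compact quantum groups}, arXiv:2006.02746.

\bibitem{KraII} J. Krajczok, \emph{Scaling automorphisms of compact quantum groups}, arXiv:2608.07089.

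\bibitem{KS} J. Krajczok, P. M. So{\l}tan, \emph{On certain invariants of compact quantum groups}, arXiv:2311.01204.

\bibitem{Kus} J. Kustermans, \emph{Locally compact quantum groups in the universal setting}, Internat. J. Math. 12 (2001).

\bibitem{KV} J. Kustermans, S. Vaes, \emph{Locally compact quantum groups}, Ann. Sci. \'Ecole Norm. Sup. (4) 33 (2000).

\bibitem{KVII} J. Kustermans, S. Vaes, \emph{Locally compact quantum groups in the von Neumann algebraic setting}, Math. Scand. 92 (2003); arXiv:math/0005219.

\bibitem{Maj} S. Majid, \emph{Cross products by braided groups and bosonization}, J. Algebra 163 (1994).

\bibitem{MRW} R. Meyer, S. Roy, S. L. Woronowicz, \emph{Homomorphisms of quantum groups}, M\"unster J. Math. 5 (2012); arXiv:1011.4284.

\bibitem{Rad} D. E. Radford, \emph{The structure of Hopf algebras with a projection}, J. Algebra 92 (1985).

\bibitem{Tak} M. Takesaki, \emph{Theory of Operator Algebras II}, Springer, 2003.

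\bibitem{Vaes} S. Vaes, \emph{A Radon-Nikodym theorem for von Neumann algebras}, J. Operator Theory 46 (2001).

\bibitem{VD} A. Van Daele, \emph{Locally compact quantum groups. Radford's $S^4$ formula}, arXiv:0708.2202.

\bibitem{Var} V. S. Varadarajan, \emph{Geometry of Quantum Theory}, second edition, Springer, 1985.

\bibitem{Wor} S. L. Woronowicz, \emph{Compact matrix pseudogroups}, Comm. Math. Phys. 111 (1987).

\bibitem{WorII} S. L. Woronowicz, \emph{Twisted $SU(2)$ group. An example of a non-commutative differential calculus}, Publ. Res. Inst. Math. Sci. 23 (1987).

\end{thebibliography}

\end{document}
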